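\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
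\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\KK}{K\!K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\spec}{spec}

\title{The Kasparov product on fibrations with singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the vertical Dolbeault--Dirac operator of any morphism from a complex projective manifold onto a curve extends across the singular fibres to a regular self-adjoint operator with compact resolvent, and that this extension represents the shriek map in $\KK$-theory. This factorises the fundamental class of the total space without removing the critical locus. The singular fibres are arbitrary. At a critical value, the fibre of the Hilbert module is built from residues, and is in general larger than the $L^2$-space of the singular fibre. As a consequence, in every one-parameter degeneration of $n$-dimensional projective manifolds, the spectrum of the Dolbeault Laplacian on $(n,q)$-forms converges for all $q$ and all coefficient bundles. For flat morphisms with reduced fibres over a base of any dimension, we show that the natural $L^2$-operator is always regular, and that its resolvent is compact if and only if the fibres have rational singularities.
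\end{abstract}

\section{Introduction}

Let $\pi\colon X\to B$ be a smooth map between closed spin$^c$ manifolds. Connes and Skandalis \cite{CS84} attached to it a shriek class $\pi!\in\KK(C(X),C(B))$, and proved that the fundamental classes of $X$ and $B$ are related by the Kasparov product
\begin{equation}
\label{eq:factorisation}
[X] = \pi!\otimes_{C(B)}[B] .
\end{equation}
If $\pi$ is a submersion, then $\pi!$ is represented by the family of Dirac operators along the fibres, and Kaad and Van Suijlekom \cite{KS18} lifted \eqref{eq:factorisation} to unbounded $\KK$-theory.

Most fibrations met in geometry have critical points, and the existing approach is to discard them. Proper submersions of open manifolds were treated in \cite{KS20}. Van den Dungen \cite{Dun18} allowed non-compact and incomplete fibres, under the hypothesis that the vertical operator is regular (see also \cite{Dun20} for a noncommutative version, and \cite{ABP25} for locally trivial bundles of pseudomanifolds). If $M\subset X$ is the complement of the critical locus, one obtains in this way a class in $\KK(C_0(M),C(B))$. Such a class has no index, and it does not determine $\pi!$. Two questions therefore remain. The first, raised in \cite{Dun18}, is how regularity is related to the geometry of the fibres. The second is whether the vertical operator can represent $\pi!$ itself, singular fibres included.

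We study both questions for morphisms of complex projective manifolds. Let $n$ be the relative dimension, fix a hermitian metric and a hermitian holomorphic vector bundle $V$ on $X$, and consider the operators
\[
\D_b = \db+\db^*
\]
on the $V$-valued $(n,\bullet)$-forms of the smooth fibres $X_b$. Up to a constant factor and a term of order zero, these are twisted spin$^c$ Dirac operators. The untwisted operator for the complex orientation corresponds to $V=K_{X/B}^{-1}$. Our main result (Theorems \ref{thm:limit} and \ref{thm:factorisation}) is the following. \emph{If $B$ is a curve, then the family $\{\D_b\}$ always extends to a regular self-adjoint operator $\D_V$ with compact resolvent on a Hilbert $C(B)$-module, and for $V=K_{X/B}^{-1}$ we have}
\[
[\D_V]=\pi! , \qquad [X]=[\D_V]\otimes_{C(B)}[B] .
\]
The singular fibres may be reducible or non-reduced, and their singularities need not be isolated.

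The main difficulty is to find the Hilbert module. As $b$ approaches a critical value, eigenforms of bounded energy can concentrate on the singular locus, where the $L^2$-space of the singular fibre does not see them. We determine exactly which forms do so. This also solves a problem in spectral geometry: \emph{in every one-parameter degeneration of projective manifolds $X_t$, with metrics induced from the ambient space, each eigenvalue of $\D_t^2$ in each degree has a limit}, and the limits are the eigenvalues of an explicit operator. If the total space is smooth and $X_0$ is a reduced divisor with simple normal crossings, the result is
\[
\lim_{t\to0}\ \spec\D_t^2 = \bigsqcup_Y \spec\D_Y^2 ,
\]
where $Y$ runs over the components of $X_0$ \emph{and over all their intersections} (Corollary \ref{coro:snc}).

For the Laplacian on functions, spectral convergence is due to Ji and Wentworth \cite{JW92} for stable curves and to Yoshikawa \cite{Yos97} in general. By Serre duality, this is the case $q=n$ with $V$ trivial and a K\"ahler metric. In that degree the singular locus contributes nothing to the limit. The decay rate of the small scalar eigenvalues was found recently by Dai and Yoshikawa \cite{DY25} and by Cao \cite{Cao26}. Bei \cite{Bei18,Bei19} studied the spectrum on the canonical bundle when the metric degenerates on a fixed manifold, and Yoshikawa \cite{Yos26} described the degeneration of the $L^2$-metrics on cohomology and of analytic torsion. To our knowledge, the limit of the spectrum in the remaining degrees was not known for $n\geq2$.

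The article is organised as follows. In Section \ref{sec:vertical} we approximate the $L^2$-Dolbeault complex of a projective variety by finite-dimensional subcomplexes, with an error which is independent of the variety. These subcomplexes are generated by holomorphic $n$-forms, so that questions about $\D_b$ become questions about fibre integrals. As a first application, we consider flat morphisms with reduced fibres over a base of any dimension. Here the minimal operator used in \cite{Dun18} fails to be regular as soon as a curve acquires a cusp. We show that there is nevertheless a natural self-adjoint extension which is always regular, and that it has compact resolvent precisely when the fibres have rational singularities (Theorem \ref{thm:regular}). We also show by example that the main result is false for general flat morphisms over a higher-dimensional base.

In Section \ref{sec:limit} we construct the limit operator at a singular fibre. The key step is Proposition \ref{prop:isometry}. It says that, when a form concentrates along a subvariety, its tangential part survives at finite energy and its normal part does not. In Section \ref{sec:KK} we obtain the $\KK$-class and compute its index with coefficients in a family of bundles. In Section \ref{sec:factorisation} we deduce from Poincar\'e duality that this class is $\pi!$. The factorisation is proved as an equality in $\KK$-theory; we make no claim about a tensor sum across the critical locus.

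\subsection{Notation}

A \emph{bundle} is a non-zero holomorphic vector bundle with a smooth hermitian metric, unless we say otherwise. On a submanifold of $\PP^N$ we write $V(j):=V\otimes\mO(j)$, and $\omega$ denotes the Fubini--Study curvature form of $\mO(1)$. Inequalities for the curvature $i\Theta$ are in the sense of Nakano. We write $K$ for canonical bundles, and $K_{X/B}:=K_X\otimes\pi^*K_B^{-1}$. The \emph{degree} of an $(n,q)$-form is $q$, and its parity gives the $\mathbb{Z}_2$-grading. Inner products are linear in the second variable. The letter $C$ denotes a constant which may change from line to line.

\section{The vertical Dolbeault operator}
\label{sec:vertical}

\subsection{The \texorpdfstring{$L^2$}{L2}-complex of a subvariety}

Let $P\subset\PP^N$ be a projective manifold with a hermitian metric, and let $V$ be a bundle on $P$. For a reduced subvariety $Z\subset P$ of pure dimension $n\geq1$, we set
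\[
H(Z,V) := \bigoplus_{q=0}^n L^2\big(Z_{\mathrm{reg}},\Lambda^{n,q}\otimes V\big) .
\]
The operator $\db$ on $H(Z,V)$ is always given its \emph{maximal} domain, and $\db^*$ is its Hilbert space adjoint. Then $\D:=\db+\db^*$ is self-adjoint on $\Dom\db\cap\Dom\db^*$ \cite{BL92}. Let $\Pi$ be the orthogonal projection onto the holomorphic $n$-forms. It has finite rank, because a holomorphic $n$-form on $Z_{\mathrm{reg}}$ is square-integrable if and only if it extends to a resolution of $Z$.

If $\Phi\colon V\to V'$ is a smooth bundle map on $P$, then $\Phi$ and $\Phi^*$ preserve $\Dom\db$ and have bounded commutators with $\db$. Hence $\Phi$ maps $\Dom\D$ into $\Dom\D'$, and
\begin{equation}
\label{eq:commutator}
\|\D'\Phi-\Phi\D\| \leq C\|\nabla\Phi\|_\infty ,
\end{equation}
where $\nabla$ is the Chern connection and $C$ is independent of $Z$.

A smooth quasi-projective variety admits a complete K\"ahler metric, so the $L^2$-estimates of H\"ormander and Demailly apply in the following form.

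\begin{thm}[{\cite[Theorem VIII.6.1]{Dem12}}]
\label{thm:Hormander}
Let $W$ be a bundle on $Z_{\mathrm{reg}}$ with $i\Theta(W)\geq\Omega\otimes1$ for a positive $(1,1)$-form $\Omega$. Let $u$ be a $\db$-closed $W$-valued $(n,q)$-form with $q\geq1$, which is square-integrable for $\omega$.
\begin{enumerate}
\item If $\Omega=c\,\omega$, then $u=\db v$ with $\|v\|_\omega^2\leq c^{-1}\|u\|_\omega^2$.
\item If $q=1$ and $\Omega\geq\omega$, then $u=\db v$ with $\|v\|_\omega\leq\|u\|_\Omega$.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:gap}
There are $j_0,c>0$, depending on $V$ only through a lower bound for its curvature, such that for all $j\geq j_0$ and all $Z$ we have $\D^2\geq cj(1-\Pi)$ on $H(Z,V(j))$. The minimal solution operator $G$ of $\db$ satisfies
\[
\db G+G\db = 1-\Pi \quad\text{on }\Dom\db , \qquad \|G\|\leq(cj)^{-1/2} .
\]
\end{lem}
\begin{proof}
For large $j$ we have $i\Theta(V(j))\geq\frac j2\omega$, and the metric of $P$ is uniformly equivalent to $\omega$. By Theorem \ref{thm:Hormander}, the complex is exact in positive degrees, and $\|\db v\|^2\geq cj\|v\|^2$ for $v\in\Dom\db$ orthogonal to $\Ker\db$. Both statements now follow from the Hodge decomposition.
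\end{proof}

Note that $G$ is the component of degree $-1$ of $g(\D)$, for any $g\in C_0(\R)$ with $g(0)=0$ and $g(x)=1/x$ for $x^2\geq cj$.

\subsection{Approximations of finite rank}

We transfer Lemma \ref{lem:gap} from positive bundles to $V$ itself by a zig-zag through a Koszul complex. The resulting operators play the role of the bounded cochain projections of finite element exterior calculus \cite{AFW10}.

\begin{prop}
\label{prop:approx}
For all $m\geq j_0$ and all $Z$, there are operators $J_m$ of degree $0$ and $h_m$ of degree $-1$ on $H(Z,V)$, with ranges in $\Dom\db$, which have the following properties. The constant $C$ is independent of $m$ and $Z$.
\begin{enumerate}
\item We have $1-J_m=\db h_m+h_m\db$ on $\Dom\db$. In particular, $J_m$ commutes with $\db$.
\item We have $\|J_m\|\leq C$ and $\|h_m\|\leq Cm^{-1/2}$.
\item We have a finite sum $J_mu=\sum_i\alpha_i\wedge\sigma_i(u)$. Here $\alpha_i$ is a smooth $(0,\bullet)$-form on $P$ with values in $\mO(-j_i)$, for some $j_i\geq m$, which is independent of $Z$ and $u$, and $\sigma_i(u)\in H(Z,V(j_i))$ is a holomorphic $n$-form with $\|\sigma_i(u)\|\leq C\|u\|$.
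\end{enumerate}
\end{prop}
\begin{proof}
The homogeneous coordinates form a holomorphic section $z$ of $\mO(1)\otimes\C^{N+1}$ of length one. Put $S:=(\C^{N+1})^{\otimes m}$ and $s:=z^{\otimes m}$. Then $|s|=1$, and since $\nabla z$ is orthogonal to $z$, we have $|\nabla s|^2=m|\nabla z|^2$.

Consider the columns $L^p:=H(Z,V(pm))\otimes\Lambda^pS$, with $L^{-1}=0$. Let $\delta\colon L^p\to L^{p+1}$ be exterior multiplication by $s$, with a sign chosen such that $\delta\db=-\db\delta$. Put $\kappa:=\delta^*$ and $\beta:=\db\kappa+\kappa\db$. The operator $\beta$ is multiplication by a smooth $(0,1)$-form whose coefficients are contractions with derivatives of $s$. Thus $\|\beta\|\leq Cm^{1/2}$, and
\[
\delta^2=0 , \qquad \delta\kappa+\kappa\delta=1 , \qquad \beta\delta=\delta\beta , \qquad \beta\db=\db\beta .
\]
On the columns $p\geq1$ we have the operators $\Pi$ and $G$ of Lemma \ref{lem:gap}. Define $T_p:=(G\delta)^p\colon L^0\to L^p$. Then $\|T_p\|\leq Cm^{-p/2}$, and $T_{n+1}=0$ because $G$ lowers the degree.

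We claim that $G\db\delta T_p=-T_{p+1}\db$ on $\Dom\db$. This is clear for $p=0$. For $p\geq1$ we use $G\delta\Pi=0$, which holds because $G$ vanishes in degree $0$, to find by induction that
\[
G\db\delta T_p = -G\delta(1-\Pi-G\db)\delta T_{p-1} = G\delta\,G\db\delta T_{p-1} = -T_{p+1}\db .
\]
On $L^p$ we have $\beta^p\delta\kappa=\delta\beta^p\kappa=0$, since $\beta^p\kappa$ maps into $L^{-1}$. Therefore
\begin{align*}
\beta^pT_p &= \beta^p\kappa(\Pi+\db G+G\db)\delta T_p \\
&= \beta^p\kappa\Pi\delta T_p + \beta^{p+1}T_{p+1} - \db\,\beta^p\kappa T_{p+1} - \beta^p\kappa T_{p+1}\db .
\end{align*}
Summing over $0\leq p\leq n$, we obtain (1) with
\begin{equation}
\label{eq:J}
J_m := \sum_{p=0}^n\beta^p\kappa\Pi\delta T_p , \qquad h_m := -\sum_{p=0}^n\beta^p\kappa T_{p+1} .
\end{equation}
The bounds on $\beta$ and $T_p$ give (2). For (3), we expand $\Pi\delta T_pu$ in an orthonormal basis of $\Lambda^{p+1}S$.
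\end{proof}

For $u\in\Dom\db$ and $v\in\Dom\db^*$, the proposition gives
\begin{equation}
\label{eq:weak}
\big|\la v|(1-J_m)u\ra\big| \leq Cm^{-1/2}\big(\|\db^*v\|\,\|u\|+\|v\|\,\|\db u\|\big) .
\end{equation}
In particular, writing $R:=(\D+i)^{-1}$, we have
\begin{equation}
\label{eq:resolvent}
\big\|(1+\D^2)^{-1}-R^*J_mR\big\| \leq Cm^{-1/2} .
\end{equation}

\subsection{Regularity and rational singularities}
\label{sec:regular}

\begin{assumption}
\label{ass:flat}
Let $\pi\colon X\to B$ be a flat morphism of connected projective manifolds, with reduced fibres $X_b$ of dimension $n\geq1$. Let $X$ carry a hermitian metric and a bundle $V$.
\end{assumption}

We take $P=X$. Let $M\subset X$ be the open set on which $\pi$ is a submersion, so that $M\cap X_b=(X_b)_{\mathrm{reg}}$. As in \cite[\S2]{Dun18}, the smooth compactly supported relative forms on $M$ generate a continuous field with fibres $H(X_b,V)$. We denote its Hilbert $C(B)$-module of continuous sections by $E(V)$. Let $\D_V$ be the operator $\xi\mapsto(\D_b\xi(b))_{b\in B}$, defined on those $\xi\in E(V)$ for which this is again a continuous section.

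For $b_\nu\to b$, we say that a bounded sequence $u_\nu\in H(X_{b_\nu},V)$ converges \emph{weakly} to $u\in H(X_b,V)$ if $\la\xi(b_\nu)|u_\nu\ra\to\la\xi(b)|u\ra$ for all $\xi\in E(V)$. Every bounded sequence has a weakly convergent subsequence. Testing against compactly supported forms, we see that the graph of $\db$ is closed under weak limits.

The proof of the next lemma uses a familiar device from the $L^2$-theory of $\db$: the derivative of a cut-off function is absorbed by the curvature of a bounded weight.

\begin{lem}
\label{lem:Bergman}
For large $j$, the projections $\Pi_b$ on $H(X_b,V(j))$ preserve continuous sections.
\end{lem}
\begin{proof}
Choose sections $f_i$ of some $\mO(l)$ whose common zero set is $X\setminus M$, scaled such that $\rho:=\log\sum|f_i|^2\leq0$. Then $i\partial\db\rho\geq-l\omega$ on $M$. Take $j$ so large that $i\Theta(V(j))\geq2\omega$. For $0<\epsilon<1/l$, we multiply the metric of $V(j)$ by $\exp(-\exp(\epsilon\rho))$. This changes norms by a factor which is bounded uniformly in $\epsilon$, and the new curvature is at least
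\[
\Omega := \omega+\epsilon^2\exp(\epsilon\rho)\,i\partial\rho\wedge\db\rho .
\]
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,-2]$ and be equal to $1$ on $[-1,0]$. Then $\chi_\epsilon:=\chi(\epsilon\rho)$ lies in $C_c^\infty(M)$, and $|\db\chi_\epsilon|_\Omega\leq C|\chi'(\epsilon\rho)|$ with $C$ independent of $\epsilon$.

Fix $b\in B$ and $\sigma\in\Ran\Pi_b$, and extend $\sigma$ to a smooth relative $n$-form $\tilde\sigma$ on $M$. By Theorem \ref{thm:Hormander}(2), on each fibre $X_{b'}$ we have
\[
\|(1-\Pi_{b'})\chi_\epsilon\tilde\sigma\| \leq C\|\chi'(\epsilon\rho)\tilde\sigma\|+C\|\chi_\epsilon\db\tilde\sigma\| .
\]
As $b'\to b$, the right-hand side tends to $C\|\chi'(\epsilon\rho)\sigma\|$. As $\epsilon\to0$, this number tends to zero and $\chi_\epsilon\sigma\to\sigma$. Hence $\|(1-\Pi_{b'})\xi(b')\|\to0$ for every continuous section $\xi$ with $\xi(b)=\sigma$.

If instead $\xi(b)$ is orthogonal to $\Ran\Pi_b$, then $\|\Pi_{b'}\xi(b')\|^2=\la\xi(b')|\Pi_{b'}\xi(b')\ra\to0$, since every weak limit of $\Pi_{b'}\xi(b')$ is holomorphic. Any continuous section $\xi$ is a sum of sections of these two kinds, so $\Pi\xi$ is continuous at $b$.
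\end{proof}

\begin{thm}
\label{thm:regular}
In the setting of Assumption \ref{ass:flat}, the operator $\D_V$ is regular and self-adjoint. Its resolvent is compact on $E(V)$ if and only if every fibre of $\pi$ has rational singularities.
\end{thm}
\begin{proof}
Let $u\in\Dom\db\subset H(X_b,V)$. By \eqref{eq:weak}, the bounded sequences $J_mu$ and $\db J_mu=J_m\db u$ converge weakly to $u$ and $\db u$. So the forms $\alpha\wedge\sigma$ of Proposition \ref{prop:approx}(3), for large $m$, span a core for $\db$. By Lemma \ref{lem:Bergman}, each of them lies on a continuous section $\alpha\wedge\Pi\xi$ whose differential $\db\alpha\wedge\Pi\xi$ is also continuous. Testing against these sections, we find that the graph of $\db^*$ is closed under weak limits as well.

Now let $\xi\in E(V)$ and $u(b):=(\D_b\pm i)^{-1}\xi(b)$. The families $u$, $\db u$ and $\db^*u$ are bounded, so every weak limit of $u(b')$ as $b'\to b$ solves $(\D_b\pm i)u=\xi(b)$. Thus $u$ is weakly continuous. Then $\|u\|^2=|\operatorname{Im}\la\xi|u\ra|$ is continuous too, so $u\in E(V)$. Hence the densely defined symmetric operator $\D_V$ has $\D_V\pm i$ surjective, which proves the first statement.

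The fibre $X_b$ is a local complete intersection with dualising sheaf $K_{X/B}|_{X_b}$. For a resolution $\nu\colon\tilde X_b\to X_b$, the subsheaf of square-integrable forms is $\nu_*K_{\tilde X_b}$. By Kempf's criterion \cite[\S5.1]{KM98}, it is the whole dualising sheaf if and only if $X_b$ has rational singularities. For large $j$, the bundle $K_{X/B}\otimes V(j)$ is globally generated and has no higher cohomology on any fibre. Its space of sections over $X_b$ then has constant dimension, and equals $\Ran\Pi_b$ exactly when $X_b$ has rational singularities. Since the general fibre is smooth, all fibres have rational singularities if and only if $\Pi_b$ has constant rank. By Lemma \ref{lem:Bergman}, this holds if and only if $\Pi$ is compact on $E(V(j))$.

Suppose that $\Pi$ is compact for all large $j$. The other factors in \eqref{eq:J} are adjointable, so $J_m$ is compact for large $m$. By \eqref{eq:resolvent}, $(1+\D_V^2)^{-1}$ is compact.

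Conversely, suppose that $\D_V$ has compact resolvent. Choose a smooth isometric embedding $\Phi$ of $V(j)$ into a direct sum $V'$ of copies of $V$. The operator $\D_{V'}\Phi-\Phi\D_{V(j)}$ is a bounded smooth bundle map on $M$, and hence adjointable. So
\[
(\D_{V(j)}+i)^{-1} = \Phi^*(\D_{V'}+i)^{-1}\big(\Phi+(\D_{V'}\Phi-\Phi\D_{V(j)})(\D_{V(j)}+i)^{-1}\big)
\]
is compact, and then $\Pi$ is compact by Lemma \ref{lem:gap}.
\end{proof}

\subsubsection{Examples}

The choice of extension matters in Theorem \ref{thm:regular}.

\begin{example}[A cusp]
Let $n=1$, let $V$ be trivial, and suppose that some fibre $X_b$ has an ordinary cusp. Then the closure $\D_{\min}$ of the restriction of $\D_V$ to smooth compactly supported forms on $M$ is not regular.
\end{example}
\begin{proof}
In a uniformising parameter $z$ at the cusp, the metric is comparable to $|z|^2|dz|^2$. Let $\chi$ be a cut-off function which equals $1$ near $z=0$. The forms $\chi\,dz$ and $\chi\bar z^{-1}\mathrm{dvol}$ lie in the domain of $\D_{b,\min}^*$, and their boundary pairing is a non-zero multiple of the residue of $dz/z$. So $\D_{b,\min}$ is not self-adjoint. If $\D_{\min}$ were regular, the projections onto its fibrewise deficiency spaces would preserve continuous sections. They vanish at all regular values of $\pi$, so they would also vanish at $b$.
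\end{proof}

When the singularities are not rational, one may try to restore compactness by enlarging the module. We do this in the next section for a one-dimensional base. In general it is impossible.

\begin{example}[The universal conic]
\label{ex:conic}
Let $X\subset\PP^2\times\PP^5$ be the universal plane conic over $B=\PP^5$, with the product metric, and let $V$ be trivial. The family $\{\D_b\}$ on the smooth conics has no extension to a regular self-adjoint operator with compact resolvent on a Hilbert $C(B)$-module.
\end{example}
\begin{proof}
The eigenvalues of such an extension would be continuous on $B$. The first positive eigenvalue $\lambda(b)$ of $\D_b^2$ is, up to a constant, that of the scalar Laplacian. A logarithmic cut-off shows that $\lambda(b)\to0$ as $b$ approaches a pair of distinct lines. These pairs accumulate at the double line $y^2=0$, so $\liminf\lambda=0$ there. On the other hand, the conics $y^2=\tau^2xz$ are parametrised by $(u^2:\tau uv:v^2)$, and the induced area forms on $\PP^1$ are uniformly bounded above as $\tau\to0$. Since the Dirichlet integral is conformally invariant, $\lambda$ is bounded away from zero along this arc.
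\end{proof}

\section{The limit at a singular fibre}
\label{sec:limit}

In this section the total space of the family is allowed to be singular over $t=0$.

\begin{assumption}
\label{ass:degeneration}
Let $P$ be a projective manifold with a hermitian metric and a bundle $V$. Consider an algebraic family of subvarieties $X_t\subset P$ over a smooth curve, and a coordinate disc $\Delta$ in this curve. We assume that the family is smooth of relative dimension $n\geq1$ over $\Delta^*:=\Delta\setminus\{0\}$.
\end{assumption}

For $t\neq0$ we write $H_t:=H(X_t,V)$, with operator $\D_t$. Over $\Delta^*$ we have a proper submersion, so these operators form a regular self-adjoint operator whose resolvent is compact locally on $\Delta^*$ \cite[\S2]{Dun18}. We shrink $\Delta$ whenever this is convenient.

By semistable reduction \cite{KKMS73}, there are an integer $e\geq1$, a complex manifold $X'$, a projective map $\tau\colon X'\to\Delta'$ onto a disc, and a holomorphic map $\mu\colon X'\to P$, with the following properties. The fibre $X'_0$ is a reduced divisor with simple normal crossings, and for $\tau\neq0$ the map $\mu$ identifies $X'_\tau$ with $X_t$, where $t=\tau^e$. We fix these data, and we put $\ell:=-\log|\tau|$.

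\subsection{Residues}

A \emph{stratum of depth $k$} is a connected component $Y$ of an intersection of $k+1$ distinct components of $X'_0$. It is a projective manifold of dimension $n-k$, and $Z_Y:=\mu(Y)$ is an irreducible subvariety of $P$.

Around each point of $X'_0$ there are coordinates in which $\tau=z_0\cdots z_p$. The relative canonical bundle has the local generator
\[
\theta = \frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge dz_{p+1}\wedge\dots\wedge dz_n .
\]
A \emph{logarithmic form} is a smooth section $\sigma=h\theta$ of this bundle. We say that $\sigma$ has \emph{weight at most $k$} if $h$ vanishes on all strata of depth $k+1$. For a stratum $Y$ of depth $k$, the Poincar\'e residue $\Res_Y\sigma$ is then a bounded section of $K_Y$. We fix its sign by ordering the components of $X'_0$. We also include in it a positive constant, depending only on $n$ and $k$, which is chosen such that the next lemma holds. Recall that for a section $\eta$ of a canonical bundle, $|\eta|^2$ is naturally a measure.

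The following computation is standard; compare \cite{BJ17}.

\begin{lem}
\label{lem:asymptotics}
Let $\sigma_j$ be finitely many logarithmic forms, of weights at most $k_j$. Let $a_j$ be continuous sections of a hermitian vector bundle on $X'$, with compact support in the domain of $\sigma_j$. Then, as $\tau\to0$, we have the weak convergence of measures on $X'$
\[
\Big|\sum_j\ell^{-k_j/2}a_j\otimes\sigma_j\Big|^2\bigg|_{X'_\tau} \longrightarrow \sum_Y\Big|\sum_{j\,:\,k_j=\depth Y}a_j\otimes\Res_Y\sigma_j\Big|^2 .
\]
\end{lem}
\begin{proof}
Consider first a single form $\sigma=h\theta$ of weight at most $k$, on a chart $|z_i|\leq1$. Put $x_i:=-\log|z_i|$ for $i\leq p$. Up to a constant, the measure $|\theta|^2$ on $X'_\tau$ is the product of Lebesgue measure on the simplex $x_0+\dots+x_p=\ell$, Haar measure in the angles, and Lebesgue measure in $z_{p+1},\dots,z_n$. If $k>p$, then $\ell^{-k}|\sigma|^2\to0$ on this chart.

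For $k\leq p$, we divide the simplex according to which $k+1$ of the $x_i$ are the largest, say $x_0,\dots,x_k$. On this part, the weight condition gives $|h|^2\leq C\exp(-2\max_{k<i\leq p}x_i)$ if $k<p$, and this bound is integrable in $x_{k+1},\dots,x_p$. For fixed generic $z_{k+1},\dots,z_n$, the variables $x_1,\dots,x_k$ range over a set whose volume is at most, and asymptotic to, $\ell^k/k!$. Outside a vanishing proportion of this set, all of $z_0,\dots,z_k$ tend to zero. By dominated convergence, $\ell^{-k}|\sigma|^2$ converges on this part to $|\Res_Y\sigma|^2$, where $Y=\{z_0=\dots=z_k=0\}$.

Polarisation gives the cross terms with equal $k_j$. The limit measures for different $k_j$ are mutually singular, so the remaining cross terms tend to zero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{defn}
\label{defn:elementary}
Let $U\subset P$ be open, let $0\leq a<e$ and $0\leq k\leq n$, and let $\sigma=(\sigma_t)$ be a family of $n$-forms on $X_t\cap U$, for small $t\neq0$. We say that $\sigma$ has \emph{type} $(a,k)$ if $\sigma':=\tau^a\sigma_{\tau^e}$ extends to a holomorphic logarithmic form of weight at most $k$ on $\mu^{-1}(U)$. We then normalise it by
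\[
\hat\sigma := |\tau|^a\ell^{-k/2}\sigma .
\]
An \emph{elementary family} is a finite sum $w=\sum_j\alpha_j\wedge\hat\sigma_j$, where $\sigma_j$ has type $(a_j,k_j)$ on $U_j$, and $\alpha_j$ is a smooth $V$-valued $(0,\bullet)$-form on $P$ with compact support in $U_j$. Its \emph{residue} is
\[
\Res w := \Big(\sum_{j\,:\,k_j=\depth Y}\alpha_j|_{Z_Y}\otimes\Res_Y\sigma'_j\Big)_Y \in \bigoplus_YL^2\big(Y,\mu^*(\Lambda^{0,\bullet}T^*Z_Y\otimes V)\otimes K_Y\big) ,
\]
where the bundles are defined over the preimage of $(Z_Y)_{\mathrm{reg}}$. The \emph{limit space} $H_0$ is the closure of the set of all such residues.
\end{defn}

For the moment we regard elementary families as formal sums; Proposition \ref{prop:isometry} will show that $\Res w$ depends only on the forms $w_t\in H_t$. Restricting a form from $P$ to $X_t$ does not increase its pointwise norm, so $\|w_t\|$ is bounded by Lemma \ref{lem:asymptotics}. The family $\db w=\sum_j\db\alpha_j\wedge\hat\sigma_j$ is again elementary. Using local frames and a partition of unity, we may also allow $\sigma_j$ to take values in a bundle $W$ and $\alpha_j$ in $\operatorname{Hom}(W,V)$.

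Frames similar to the following ones are used in \cite{Yos26} to describe the singularities of $L^2$-metrics.

\begin{lem}
\label{lem:frame}
Let $W=V(j)$ with $j\geq j_0$. There are $W$-valued families $\sigma_1,\dots,\sigma_r$ of types $(a_i,k_i)$ on $P$, which form a basis of $H^0(X_t,K_{X_t}\otimes W)$ for all small $t\neq0$, such that the Gram matrix of the $\hat\sigma_i$ and its inverse are bounded as $t\to0$. If the $X_t$ are the fibres of a morphism $\pi$ from $X=P$ onto a curve $B$, then the $\sigma_i$ form a frame of $\pi_*(K_{X/B}\otimes W)$ near $0$.
\end{lem}
\begin{proof}
The sheaf $\tau_*(K_{X'/\Delta'}\otimes\mu^*W)$ is coherent and torsion-free, hence locally free. By Lemma \ref{lem:gap} and base change, its fibre at $\tau\neq0$ is $H^0(X_t,K_{X_t}\otimes W)$. Its stalk $\mF$ at $0$ is filtered by weight,
\[
\tau\mF=\mF_{-1}\subset\mF_0\subset\dots\subset\mF_n=\mF ,
\]
and the residues of depth $k$ are jointly injective on $\mF_k/\mF_{k-1}$.

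For $k\geq0$, a holomorphic section $\sigma'$ over a punctured disc belongs to $\mF_k$ if and only if $\|\sigma'_\tau\|^2=O(\ell^k)$. Indeed, this bound makes $\sigma'\wedge d\tau$ square-integrable, so that $\sigma'$ extends across $X'_0$, and Lemma \ref{lem:asymptotics} then determines its weight. This description is invariant under multiplication of $\tau$ by $e$-th roots of unity. So these act on $\mF$ and preserve the filtration.

Choose eigenvectors $\sigma'_i\in\mF_{k_i}$ whose classes form a basis of $\bigoplus_k\mF_k/\mF_{k-1}$. They form a basis of $\mF$ by Nakayama's lemma. By Lemma \ref{lem:asymptotics}, the Gram matrix of the $\ell^{-k_i/2}\sigma'_i$ has a positive definite limit. For a unique $0\leq a_i<e$, the family $\sigma_i:=\tau^{-a_i}\sigma'_i$ depends only on $t$. This proves the first statement.

A holomorphic section $\sigma=\sum_ic_i\sigma_i$ over $\Delta^*$ extends to a section of $\pi_*(K_{X/B}\otimes W)$ if and only if $\sigma\wedge dt$ is square-integrable near $X_0$. Since $\|\sigma_t\|^2$ is comparable to $\sum_i|c_i(t)|^2|t|^{-2a_i/e}\ell^{k_i}$, this holds if and only if all $c_i$ are holomorphic at $0$.
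\end{proof}

\subsection{Forms of finite energy}

Fix a sequence $t_\nu\to0$ in $\Delta^*$ and a free ultrafilter on $\mathbb{N}$. Let $\bH$ be the ultraproduct of the Hilbert spaces $H_{t_\nu}$. Its elements are the classes $[u]$ of bounded sequences, and $\la[v]|[u]\ra$ is the limit of $\la v_\nu|u_\nu\ra$ along the ultrafilter. A bounded sequence of operators $T_\nu$ defines an operator $[T]$ on $\bH$, whose norm is the limit of $\|T_\nu\|$. In particular, $C(P)$ acts on $\bH$, and hence so do the bounded Borel functions on $P$.

Let $\mA$, $\mB$ and $\mC$ be the subspaces of those classes which have a representative $u$ with bounded $\db u$, $\db^*u$ and $\D u$, respectively. All three are invariant under $C^\infty(P)$, so their closures are invariant under bounded Borel functions. Let $Q$ be the orthogonal projection onto $\overline{\mC}$. Since $\mC=\Ran[(\D+i)^{-1}]$, the space $Q\bH$ is the essential subspace of the representation $g\mapsto[g(\D)]$ of $C_0(\R)$. So there is a self-adjoint operator $\bD$ on $Q\bH$ with
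\begin{equation}
\label{eq:ultra_D}
[g(\D)]=g(\bD)Q , \qquad \Dom\bD=\mC , \qquad \bD[u]=Q[\D u] ,
\end{equation}
where the last formula holds whenever $\D u$ is bounded.

\begin{lem}
\label{lem:div_curl}
For $u\in\overline\mA$ and $v\in\overline\mB$ we have $\la v|u\ra=\la v|Qu\ra$. In particular, $\overline\mA\cap\overline\mB=Q\bH$.
\end{lem}
\begin{proof}
Put $R_s:=(1+s^2\D^2)^{-1}$, so that $[R_s]\to Q$ strongly as $s\to0$. On each $H_t$ we have $1-R_s=s^2(\db\db^*+\db^*\db)R_s$. Since $\db R_s$ and $\db^*R_s$ have norm at most $1/s$, it follows that
\[
\big|\la v|(1-R_s)u\ra\big| \leq s\big(\|\db^*v\|\,\|u\|+\|v\|\,\|\db u\|\big) .
\]
We pass to the ultraproduct and let $s\to0$.
\end{proof}

We now compute the part of an elementary family which survives at finite energy.

\begin{prop}
\label{prop:isometry}
The formula $\iota(\Res w):=Q[w]$ defines an isometry $\iota\colon H_0\to Q\bH$.
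\end{prop}
\begin{proof}
Choose roots $\tau_\nu$ of $\tau^e=t_\nu$. We first ignore the factors $(|\tau|/\tau)^{a_j}$, and prove that
\begin{equation}
\label{eq:isometry}
\|Q[w]\|=\|\Res w\| \qquad\text{for}\quad w=\sum_j\ell^{-k_j/2}\alpha_j\wedge\sigma'_j ,
\end{equation}
where $\Res w$ is given by the formula in Definition \ref{defn:elementary}.

\emph{Step 1: localisation.}
For each of the finitely many varieties $Z$ of the form $Z_Y$, choose a dense Zariski-open subset $Z^\circ\subset Z_{\mathrm{reg}}$ with two properties. First, $Z^\circ$ meets no $Z_Y$ other than those containing $Z$. Second, $\mu\colon Y\to Z$ is a submersion over $Z^\circ$ whenever $Z_Y=Z$; this is possible by generic smoothness. The sets $Z^\circ$ are disjoint. The set $Y\cap\mu^{-1}(Z^\circ)$ has full measure in $Y$ if $Z_Y=Z$, and therefore has measure zero otherwise.

Let $1_Z$ be the characteristic function of $Z^\circ$. By Lemma \ref{lem:asymptotics}, the spectral measure of $[w]$ for the action of $C(P)$ is concentrated on the union of the $Z^\circ$. The same holds for $\Res w$, and $Q$ commutes with $1_Z$. So it suffices to show that the spectral measures of $Q[w]$ and $\Res w$ agree near each point of each $Z^\circ$. Multiplying $w$ by smooth functions, we are reduced to proving that
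\[
\|Q1_Z[w]\|=\|1_Z\Res w\|
\]
when all $\alpha_j$ are supported in a chart $U\subset P$ with coordinates $(x,y)$, such that $Z\cap U=\{y=0\}\subset Z^\circ$.

For a $(1,0)$-vector $\xi$, let $\xi^\flat$ be the $(0,1)$-covector defined by $\la\xi^\flat|\gamma\ra=\gamma(\bar\xi)$. The covectors $(\partial/\partial x_i)^\flat$ span the orthogonal complement of the $d\bar y_l$. So we can write
\[
\alpha_j=\alpha_j^T+\sum_ld\bar y_l\wedge\alpha_{jl} , \qquad \alpha_j^T=\sum_Ia_{jI}\,(\partial/\partial x)_I^\flat ,
\]
where $I$ runs over multi-indices and $a_{jI}\in C_c^\infty(U,V)$. Correspondingly, we have $w=w^T+\sum_ld\bar y_l\wedge w_l$.

\emph{Step 2: the normal part disappears.}
Let $\chi\in C_c^\infty(\R)$ be equal to $1$ near $0$, and put $\phi_\epsilon:=\bar y_l\chi(|y|/\epsilon)$. Then $|\phi_\epsilon|\leq C\epsilon$, while $\db\phi_\epsilon$ is uniformly bounded and converges pointwise to $1_Zd\bar y_l$. For a bounded sequence $v$ with bounded $\D v$, we have
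\[
\big\la[v]\,\big|\,[\db\phi_\epsilon\wedge w_l]\big\ra = \big\la[\db^*v]\,\big|\,[\phi_\epsilon w_l]\big\ra-\big\la[v]\,\big|\,[\phi_\epsilon\db w_l]\big\ra = O(\epsilon) .
\]
By dominated convergence, $[\db\phi_\epsilon\wedge w_l]\to1_Z[d\bar y_l\wedge w_l]$ in $\bH$. Hence $Q1_Z[d\bar y_l\wedge w_l]=0$, and so $Q1_Z[w]=Q1_Z[w^T]$.

\emph{Step 3: lifting the tangential directions.}
By a \emph{logarithmic vector field} on $X'$ we mean a combination, with smooth coefficients, of the commuting local fields $z_i\partial_i-z_0\partial_0$ (for $1\leq i\leq p$) and $\partial_i$ (for $i>p$). These fields are tangent to the fibres and to the strata, and are closed under brackets. At a point of $X'_0$ they span the tangent space of the smallest stratum through that point.

Let $\Sigma$ be the intersection of $\mu^{-1}(U)$ with the union of the strata $Y$ for which $Z_Y=Z$. The smallest stratum through a point of $\Sigma$ has an image which lies in $Z$ and meets $Z^\circ$. This image is therefore $Z$, and the stratum maps submersively to $Z$ at the given point. Using a partition of unity, we find logarithmic vector fields $\xi_i$ on $\mu^{-1}(U)$ with $\xi_i(x_{i'}\circ\mu)=\delta_{ii'}$ near $\Sigma$. Since they are tangent to the strata, $\mu_*\xi_i=\partial/\partial x_i$ on $\Sigma$. Define
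\[
v := \sum_{j,I}\ell^{-k_j/2}a_{jI}\,(\mu_*\xi)_I^\flat\wedge\sigma'_j .
\]
The coefficients of $v-w^T$ vanish on $\Sigma$, so Lemma \ref{lem:asymptotics} gives $1_Z[v]=1_Z[w^T]$. Since $\mu_*\xi_i$ is tangent to $X_t$, restriction from $P$ to $X_t$ preserves the pointwise norm of $v$. Likewise, restriction to $Z$ is isometric on the $\alpha_j^T$ and kills the $d\bar y_l$. Applying Lemma \ref{lem:asymptotics} again, we obtain
\begin{equation}
\label{eq:norm_v}
\|1_Z[v]\|=\|1_Z\Res w\| .
\end{equation}

\emph{Step 4: the tangential part has finite energy.}
We claim that $\db^*v$ is bounded. The coefficients $a_{jI}$ are smooth on $P$ and contribute bounded terms. So consider $\xi_I^\flat\wedge\sigma'$, where $|I|=q$ and $\sigma'=h\theta$ has weight at most $k$. Let $\gamma$ be the $(n-q,0)$-form obtained by contracting $\sigma'$ with the $\xi_i$ for $i\in I$. For every $(n,q)$-form $u$ on $X_t$, we have the pointwise identity
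\[
\la\xi_I^\flat\wedge\sigma'|u\ra\,\mathrm{dvol}=c_{n,q}\,\bar\gamma\wedge u .
\]
By Stokes' theorem, it follows that $|\db^*(\xi_I^\flat\wedge\sigma')|\leq C|\partial\gamma|$.

Write $L_\xi\sigma':=\partial(\xi\lrcorner\,\sigma')$. By Cartan's formula, $\partial\gamma$ is a sum of contractions of $\sigma'$ and of the $L_{\xi_i}\sigma'$ with fields $\xi_{i'}$ and their brackets. These fields are smooth on $X'$, so over compact subsets of $U$ their lengths in the metric of $P$ are bounded. Moreover,
\[
L_\xi(h\theta)=\big(\xi h+h\operatorname{div}_\theta\xi\big)\theta .
\]
Here $\operatorname{div}_\theta\xi$ is smooth, because the local fields of Step 3 preserve $\theta$. The function $\xi h$ vanishes on the strata of depth $k+1$, because $\xi$ is tangent to them. So $L_{\xi_i}\sigma'$ has weight at most $k$. By Lemma \ref{lem:asymptotics}, the norm of $\ell^{-k/2}\partial\gamma$ over the support of $a_{jI}$ is bounded, which proves the claim.

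The vector $1_Z[w^T]=1_Z[v]$ thus lies in $\overline\mA\cap\overline\mB=Q\bH$. By Step 2 it equals $Q1_Z[w]$, and \eqref{eq:norm_v} completes the proof of \eqref{eq:isometry}.

\emph{Step 5: the phases.}
Let $\zeta$ be the limit of $\tau_\nu/|\tau_\nu|$ along the ultrafilter. Let $w$ and $w'$ be elementary families in which all exponents $a_j$ are equal to $a$ and $a'$, respectively. By \eqref{eq:isometry} and polarisation,
\[
\big\la Q[w]\,\big|\,Q[w']\big\ra=\zeta^{a-a'}\la\Res w|\Res w'\ra .
\]
The left-hand side does not depend on the roots $\tau_\nu$, whereas $\zeta$ can be multiplied by any $e$-th root of unity. So both inner products vanish if $a\neq a'$, and they agree if $a=a'$.
\end{proof}

\subsection{The limit operator}

\begin{prop}
\label{prop:limit_operator}
The operator $\Res w\mapsto\Res\db w$ on $H_0$ is well-defined and closable. If $\db_0$ denotes its closure, then $\D_0:=\db_0+\db_0^*$ is self-adjoint and has compact resolvent. For every sequence $t_\nu\to0$ and every free ultrafilter, we have
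\begin{equation}
\label{eq:intertwine}
\iota\iota^*=Q , \qquad [g(\D)]=\iota\,g(\D_0)\,\iota^* \quad\text{for all }g\in C_0(\R) .
\end{equation}
\end{prop}
\begin{proof}
Fix $m$. By Proposition \ref{prop:approx}(3) and Lemma \ref{lem:frame}, there are finitely many elementary families $w_l$ such that, for any bounded sequence $u$, we have $J_mu_\nu=\sum_lc_{l,\nu}w_l(t_\nu)$ with bounded coefficients. Taking the limits of these coefficients, we find an elementary family $w$ with
\begin{equation}
\label{eq:J_elementary}
[J_mu]=[w] , \qquad [\db J_mu]=[\db w] .
\end{equation}
In particular, $[J_m]$ has finite rank. By \eqref{eq:resolvent}, $\bD$ has compact resolvent. By \eqref{eq:weak} and the uniform bound on $J_m$, we have
\begin{equation}
\label{eq:J_weak}
Q[J_mu]\to Q[u] \quad\text{weakly as }m\to\infty ,\text{ whenever $\db u$ is bounded.}
\end{equation}
So the closed subspace $\Ran\iota$ contains $\mC$. Thus $\iota\iota^*=Q$, and we may identify $H_0$ with $Q\bH$.

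Let $v$ be a bounded sequence with bounded $\D v$. Then $[\db^*v]\in\mB$, so Lemma \ref{lem:div_curl} gives, for every elementary family $w$,
\[
\big\la[v]\,\big|\,Q[\db w]\big\ra=\big\la[\db^*v]\,\big|\,[w]\big\ra=\big\la Q[\db^*v]\,\big|\,Q[w]\big\ra .
\]
Since $\mC$ is dense in $Q\bH$, the operator $Q[w]\mapsto Q[\db w]$ is well-defined and closable, and $\db_0^*[v]=Q[\db^*v]$.

By \eqref{eq:J_elementary}, the pair $(Q[J_mv],Q[J_m\db v])$ lies in the graph of $\db_0$. By \eqref{eq:J_weak} it converges weakly to $([v],Q[\db v])$, so $\db_0[v]=Q[\db v]$. Comparing with \eqref{eq:ultra_D}, we see that the symmetric operator $\D_0$ extends the self-adjoint operator $\bD$. Hence they are equal.
\end{proof}

The pair $(H_0,\D_0)$ was defined without reference to the sequence or the ultrafilter. This allows us to pass from ultralimits to limits.

\begin{thm}
\label{thm:limit}
In the setting of Assumption \ref{ass:degeneration}, the spaces $H_t$, for $t\in\Delta$, form a continuous field which extends the usual one over $\Delta^*$ and has the following properties.
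\begin{enumerate}
\item The family $\{\D_t\}_{t\in\Delta}$ defines a regular self-adjoint operator $\D$ on $\Gamma_0(\Delta,H_\bullet)$, and $f(1+\D^2)^{-1}$ is compact for all $f\in C_0(\Delta)$.
\item Every smooth bundle map $\Phi\colon V\to V'$ on $P$ induces an adjointable map between the corresponding modules.
\item For all $q$ and $k$, the $k$-th eigenvalue of $\D_t^2$ in degree $q$, counted with multiplicity, converges as $t\to0$ to the $k$-th eigenvalue of $\D_0^2$ in degree $q$.
\end{enumerate}
\end{thm}
\begin{proof}
Call a locally bounded section $\xi$ continuous if it is continuous on $\Delta^*$, and if $[\xi(t_\nu)]=\iota\xi(0)$ for every sequence $t_\nu\to0$ and every free ultrafilter. Such sections have continuous norms, and they form a $C(\Delta)$-module which is closed under locally uniform limits. Let $w$ be elementary and $g\in C_0(\R)$. By \eqref{eq:intertwine}, the section $g(\D_t)w_t$, with value $g(\D_0)\Res w$ at $t=0$, is continuous near $0$. These values are dense in $H_0$, so we have a continuous field.

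By \eqref{eq:intertwine}, the resolvents $(\D_t\pm i)^{-1}$ preserve continuous sections. Their ranges are dense in each fibre and hence in the module, so $\D$ is regular and self-adjoint. Given $\epsilon>0$, choose finitely many continuous sections $\xi_i$ through orthonormal eigenvectors of $\D_0^2$, and numbers $\lambda_i$, such that the operator
\[
T_t := (1+\D_t^2)^{-1}-\sum_i\lambda_i\,|\xi_i(t)\ra\la\xi_i(t)|
\]
satisfies $\|T_0\|<\epsilon$. By \eqref{eq:intertwine} we have $[T]=\iota T_0\iota^*$ for every sequence and ultrafilter, so $\|T_t\|<\epsilon$ near $0$. This proves the compactness in (1). Applying the same argument in a fixed degree, we obtain (3) from the min-max principle.

By \eqref{eq:commutator}, the operators $[\Phi]$ and $[\Phi^*]$ preserve $\mC$, so they intertwine the projections $Q$. They also preserve elementary families and commute with $\Res$. Hence they commute with $\iota$, which proves (2).
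\end{proof}

\begin{coro}
\label{coro:snc}
Suppose that the $X_t$ are the fibres of a morphism from $X=P$ onto a curve, and that $X_0$ is a reduced divisor with simple normal crossings. Then
\[
H_0=\bigoplus_YL^2\big(Y,\Lambda^{\dim Y,\bullet}\otimes V\big) , \qquad \D_0=\bigoplus_Y\D_Y ,
\]
where $Y$ runs over all strata of $X_0$, and $\D_Y=\db+\db^*$ is taken for the induced metric on $Y$.
\end{coro}
\begin{proof}
We take $e=1$, and for $\mu$ the inclusion. In a chart as above, the form $z_{k+1}\cdots z_p\,\theta$ has weight at most $k$. Its residue generates $K_Y$ for $Y=\{z_0=\dots=z_k=0\}$, and vanishes on the other strata of depth $k$. So the residues of elementary families are precisely the collections of smooth forms on the strata, and these form a core for $\db$.
\end{proof}

\section{The KK-class on a singular fibration}
\label{sec:KK}

\begin{assumption}
\label{ass:KK}
Let $\pi\colon X\to B$ be a surjective morphism of connected projective manifolds, of relative dimension $n\geq1$, and let $X$ carry a hermitian metric. We assume that
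\begin{enumerate}[label=(\alph*)]
\item $B$ is a curve; or
\item $\pi$ is flat, and its fibres are reduced and have rational singularities.
\end{enumerate}
\end{assumption}

For each bundle $V$ on $X$ we now have a countably generated Hilbert $C(B)$-module $E(V)$, and a regular self-adjoint operator $\D_V$ with compact resolvent. In case (a) we apply Theorem \ref{thm:limit} at each of the finitely many critical values, using the same semistable models for all $V$. In case (b) we apply Theorem \ref{thm:regular}. In both cases smooth bundle maps act as adjointable operators. The set $B^\circ$ of regular values is dense, so the norm of an adjointable operator is the supremum of its norms over $B^\circ$. In particular, $C(X)$ acts on $E(V)$.

\begin{remark}
\label{remark:consistent}
Suppose that $B$ is a curve and that the fibres are reduced. Near a critical value, a smooth compactly supported form $w$ on $M$ is an elementary family with bounded $\D w$, so $[w]=\iota\Res w$. Hence the module of Section \ref{sec:regular} is a submodule of the one constructed in Section \ref{sec:limit}. If the singularities are rational, the resolvent is a norm limit of finite-rank operators built from this submodule. Since the resolvent has dense range, the two modules then coincide.
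\end{remark}

We write $F_V:=\D_V(1+\D_V^2)^{-1/2}$.

\begin{lem}
\label{lem:F}
For a smooth bundle map $\Phi\colon V\to V'$, the operator $F_{V'}\Phi-\Phi F_V$ is compact, and its norm is at most $C\|\nabla\Phi\|_\infty$.
\end{lem}
\begin{proof}
With $r:=\sqrt{1+\lambda}$, we have the strongly convergent integral
\[
F_V=\frac1{2\pi}\int_0^\infty\lambda^{-1/2}\big((\D_V+ir)^{-1}+(\D_V-ir)^{-1}\big)d\lambda .
\]
The operators $(\D_{V'}\pm ir)^{-1}\Phi-\Phi(\D_V\pm ir)^{-1}$ are compact. Applying \eqref{eq:commutator} over $B^\circ$, we bound their norms by $Cr^{-2}\|\nabla\Phi\|_\infty$. So the integral for $F_{V'}\Phi-\Phi F_V$ converges in norm, with the stated bound.
\end{proof}

Let $[[V]]\in\KK(C(X),C(X))$ be the class of the bimodule of continuous sections of $V$. For the trivial line bundle we simply write $E$, $\D$ and $F$.

\begin{prop}
\label{prop:class}
The pair $(E(V),F_V)$ is a Kasparov $C(X)$-$C(B)$-module. Its class $[\D_V]$ satisfies $[\D_V]=[[V]]\otimes_{C(X)}[\D]$.
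\end{prop}
\begin{proof}
The operator $1-F_V^2$ is compact, and so is $[F_V,f]$ for $f\in C^\infty(X)$ by Lemma \ref{lem:F}. Embed $V$ smoothly and isometrically into a trivial bundle of rank $r$, with projection $p$. Then $E(V)=pE^r$, and $F_V-pFp$ is compact by the same lemma.
\end{proof}

\begin{remark}
For smooth $f$, the commutators $[\D_b,f]$ are uniformly bounded, but we do not claim that they preserve continuous sections at a critical value (compare Step 2 in the proof of Proposition \ref{prop:isometry}). However, $f$ is the norm limit of the averages $\int\phi_\epsilon(s)\exp(is\D_V)f\exp(-is\D_V)\,ds$, where $\phi_\epsilon$ is an even mollifier. These averages preserve $\Dom\D_V$ and have adjointable commutators with $\D_V$. So $(E(V),\D_V)$ is an unbounded cycle in the sense of Van den Dungen and Mesland \cite{DM20}.
\end{remark}

Next we compute the index of $\D$ with coefficients in a family of bundles. Let $T$ be a projective manifold and $W$ a bundle on $T\times X$, with restrictions $W_y$ for $y\in T$. The twist $W(j)$ refers to $\mO(j)$ on $X$. The map $\pi$ is flat in both cases of Assumption \ref{ass:KK}. So by Serre vanishing and base change, for large $j$ the direct image
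\[
\mH(W(j)) := (1\times\pi)_*\big(K_{X/B}\otimes W(j)\big)
\]
is a vector bundle on $T\times B$ with fibres $H^0(X_b,K_{X/B}\otimes W_y(j))$, and the higher direct images vanish.

\begin{prop}
\label{prop:index}
For all large $j$, we have $[W(j)]\otimes_{C(X)}[\D]=[\mH(W(j))]$ in $K^0(T\times B)$.
\end{prop}
\begin{proof}
\emph{Step 1: the kernel bundle.}
Embed $W(j)$ smoothly and isometrically into a trivial bundle of rank $r$, with projection $p$. The product is represented by $(pC(T,E^r),pFp)$, and we have $p_yE^r=E(W_y(j))$. Near any $y_0$ there are smooth unitaries $u_y\colon W_{y_0}(j)\to W_y(j)$, depending smoothly on $y$, with $u_{y_0}=1$. So by Lemma \ref{lem:F} the operators $F_{W_y(j)}$ are norm-continuous in $y$, and they form a compact perturbation of $pFp$.

By Lemma \ref{lem:gap}, these operators have a uniform spectral gap around zero and have their kernels in degree $0$. This holds over $B^\circ$, and hence on the module. The projection onto the kernel is therefore compact. Its range is a topological vector bundle $\mN(W(j))$ on $T\times B$, which represents the product.

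\emph{Step 2: comparison of the fibres.}
Over $T\times B^\circ$, and over all of $T\times B$ in case (b), the bundles $\mN(W(j))$ and $\mH(W(j))$ have the same fibres. They also have the same topology there. Indeed, evaluation of a holomorphic form along a local section of $\pi$ is continuous on both bundles (on $\mN$ by the mean value property), and finitely many such evaluations are jointly injective on a given fibre. This proves case (b). In case (a), the identification need not extend over the critical values, and we will deform it.

\emph{Step 3: presentation as an image.}
Choose $c>0$, bundles $A_0$ and $A_1$ on $T$, and holomorphic bundle maps
\[
W_1:=A_1\boxtimes\mO(-c)\longrightarrow W\longrightarrow W_0:=A_0\boxtimes\mO(c) ,
\]
of which the first is surjective and the second is fibrewise injective. For large $j$ the composition induces maps
\[
\Phi\colon\mH(W_1(j))\to\mH(W_0(j)) , \qquad \hat\Phi\colon\mN(W_1(j))\to\mN(W_0(j)) ,
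\]
which agree over $T\times B^\circ$. By Serre vanishing for the kernel $W'$ of $W_1\to W$, the map $\Phi$ has constant rank and image $\mH(W(j))$.

Similarly, $\hat\Phi$ has constant rank and image $\mN(W(j))$. To see this, let $\sigma$ be a holomorphic $W_y(j)$-valued $n$-form on a smooth fibre, and lift it to $\tilde\sigma$ by a fixed smooth splitting of $W_1\to W$. Then $\db\tilde\sigma$ takes values in $W'_y(j)$ and has norm at most $C\|\sigma\|$. By Lemma \ref{lem:gap} for $W'_y$, the form $\tilde\sigma-G\db\tilde\sigma$ is a holomorphic lift of norm at most $C\|\sigma\|$. So $\mN(W_1(j))\to\mN(W(j))$ has uniformly bounded right inverses over $T\times B^\circ$, while $\mN(W(j))\to\mN(W_0(j))$ is uniformly bounded below there. By continuity, these maps are respectively surjective and injective everywhere.

\emph{Step 4: the deformation.}
Near a critical value, Lemma \ref{lem:frame} gives frames $\{\sigma_i\}$ of $\pi_*K_{X/B}(j+c)$ and $\{\sigma_l\}$ of $\pi_*K_{X/B}(j-c)$. Write $\hat\sigma_i=\sigma_i/\rho_i(|t|)$, where
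\[
\rho_i(s):=s^{-a_i/e}\big(|\log s|/e\big)^{k_i/2} ,
\]
and similarly for $\sigma_l$. The normalised forms are elementary and lie in the kernel of $\D_t$, so they extend continuously to $t=0$. By the bound on their Gram matrices, they form frames of the kernel bundles.

Let $\Phi_{il}(y,t)\in\operatorname{Hom}(A_{1,y},A_{0,y})$ be the matrix of $\Phi$ in the holomorphic frames. The matrix of $\hat\Phi$ in the normalised frames is then $\Phi_{il}\,\rho_i(|t|)/\rho_l(|t|)$. For small $\epsilon>0$, we define a map $\Phi^\epsilon\colon\mN(W_1(j))\to\mN(W_0(j))$ by the matrix
\[
\Phi^\epsilon_{il}(y,t):=\Phi_{il}(y,t)\,\frac{\rho_i(s)}{\rho_l(s)} , \qquad s:=\max(|t|,\epsilon) ,
\]
near each critical value, and by $\hat\Phi$ elsewhere. It is conjugate to $\Phi$ by the bundle isomorphisms $\mH\to\mN$ which are given by $\sigma_i\mapsto\rho_i(s)\hat\sigma_i$ near the critical values, and by the identity elsewhere. So $\Phi^\epsilon$ has the same rank as $\hat\Phi$, and its image is isomorphic to $\mH(W(j))$.

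We claim that $\Phi^\epsilon\to\hat\Phi$ uniformly as $\epsilon\to0$. The ratio $\rho_i(s)/\rho_l(s)$ is either equal to $1$, or tends to $0$ or to $\infty$ as $s\to0$. In the first two cases the claim is clear. In the third, boundedness of $\hat\Phi$ forces $\Phi_{il}(y,0)=0$. Then $\Phi_{il}=O(|t|)$, and since $a_i\leq e-1$, both entries are $O(\epsilon^{1/e}|\log\epsilon|^{n/2})$ on $|t|\leq\epsilon$. This proves the claim. Sufficiently close bundle maps of the same constant rank have isomorphic images, so $\mN(W(j))\cong\mH(W(j))$.
\end{proof}

\section{Factorisation of the fundamental class}
\label{sec:factorisation}

We orient holomorphic maps by their complex structures, so that the fundamental class $[X]\in\KK(C(X),\C)$ is the class of the Dolbeault operator. We use two classical results.

The first is the Riemann--Roch theorem of \cite{AH62,BFM79}. For a morphism $f$ of projective manifolds, the natural map from algebraic to topological $K$-theory takes the derived direct image $Rf_*$ to the Kasparov product with $f!$.

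The second is Poincar\'e duality \cite{CS84,Kas88}. Let $\delta_X\in K^0(X\times X)$ be the image of $1$ under the shriek map of the diagonal. Then
\[
\KK(C(X),C(B))\to K^0(X\times B) , \qquad x\mapsto\delta_X\otimes_{C(X)}x ,
\]
is an isomorphism.

\begin{thm}
\label{thm:factorisation}
Let $\pi\colon X\to B$ be as in Assumption \ref{ass:KK}; in particular, $\pi$ may be any morphism from a connected projective manifold of dimension at least two onto a curve. Then for every bundle $V$ on $X$ we have
\[
[\D_V]=[[K_{X/B}\otimes V]]\otimes_{C(X)}\pi! \in\KK(C(X),C(B)) .
\]
For $V=K_{X/B}^{-1}$, the vertical Dolbeault operator therefore represents the shriek map, and
\[
[X]=[\D_V]\otimes_{C(B)}[B]\in\KK(C(X),\C) .
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:class}, it suffices to show that $x:=[\D]-[[K_{X/B}]]\otimes_{C(X)}\pi!$ vanishes. Let $W$ be a bundle on $X\times X$. By Proposition \ref{prop:index} and the Riemann--Roch theorem for $1\times\pi$, we have $[W(j)]\otimes_{C(X)}x=0$ for all large $j$. Since $1-[\mO(1)]$ is nilpotent in $K^0(X)$, the class $[W]$ is an integral combination of these classes $[W(j)]$. Hence $[W]\otimes_{C(X)}x=0$.

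By the Riemann--Roch theorem for the diagonal, $\delta_X$ is the class of the structure sheaf of the diagonal, which has a finite resolution by bundles. So $\delta_X\otimes_{C(X)}x=0$, and $x=0$ by Poincar\'e duality. The last statement follows from \eqref{eq:factorisation}.
\end{proof}

\begin{example}[Ordinary double points]
Let $B$ be a curve, and suppose that all critical points of $\pi$ are non-degenerate. If $n\geq2$, the fibres have rational singularities. By Remark \ref{remark:consistent}, the shriek map is then represented on the $L^2$-spaces of the fibres, with nothing added.

Now let $n=1$, and let $V$ be trivial. Consider a singular fibre with smooth components $Y_i$ of genus $g_i$, which meet in $d$ nodes. By Theorem \ref{thm:regular}, the operator on the $L^2$-spaces is regular, but its resolvent is not compact. By Corollary \ref{coro:snc}, the correct fibre is
\[
H_0=\bigoplus_iL^2(Y_i,\Lambda^{1,\bullet})\oplus\C^d .
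\]
The summand $\C^d$ is even, $\D_0$ vanishes on it, and $C(X)$ acts on it by evaluation at the nodes. It consists of the limits of the forms $\ell^{-1/2}dz/z$ on the shrinking necks. The index of $\D_0$ is $\sum_i(g_i-1)+d$, which is indeed the index $\chi(X_t,K_{X_t})$ on the smooth fibres.
\end{example}

\begin{thebibliography}{KKMS73}

\bibitem[ABP25]{ABP25} P. Albin, M. Banagl and P. Piazza, \emph{Smooth atlas stratified spaces, K-homology orientations, and Gysin maps, Part 1}, arXiv:2505.14952.

\bibitem[AFW10]{AFW10} D. N. Arnold, R. S. Falk and R. Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. \textbf{47} (2010), 281--354.

\bibitem[AH62]{AH62} M. F. Atiyah and F. Hirzebruch, \emph{The Riemann--Roch theorem for analytic embeddings}, Topology \textbf{1} (1962), 151--166.

\bibitem[BFM79]{BFM79} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch and topological K-theory for singular varieties}, Acta Math. \textbf{143} (1979), 155--192.

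\bibitem[Bei18]{Bei18} F. Bei, \emph{Degenerating Hermitian metrics and spectral geometry of the canonical bundle}, Adv. Math. \textbf{328} (2018), arXiv:1607.00289.

\bibitem[Bei19]{Bei19} F. Bei, \emph{Degenerating Hermitian metrics, canonical bundle and spectral convergence}, arXiv:1912.06596.

\bibitem[BJ17]{BJ17} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. \textbf{4} (2017), 87--139.

\bibitem[BL92]{BL92} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. \textbf{108} (1992), 88--132.

\bibitem[Cao26]{Cao26} J. Cao, \emph{Asymptotics of small eigenvalues on degenerations of K\"ahler manifolds}, arXiv:2605.08023.

\bibitem[CS84]{CS84} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

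\bibitem[DY25]{DY25} X. Dai and K.-I. Yoshikawa, \emph{Degeneration of Riemann surfaces and small eigenvalues of the Laplacian}, arXiv:2509.06151.

\bibitem[Dem12]{Dem12} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[Dun18]{Dun18} K. van den Dungen, \emph{The Kasparov product on submersions of open manifolds}, arXiv:1811.07824.

\bibitem[Dun20]{Dun20} K. van den Dungen, \emph{Localisations of half-closed modules and the unbounded Kasparov product}, arXiv:2006.10616.

\bibitem[DM20]{DM20} K. van den Dungen and B. Mesland, \emph{Homotopy equivalence in unbounded KK-theory}, Ann. K-Theory \textbf{5} (2020), 501--537.

\bibitem[JW92]{JW92} L. Ji and R. Wentworth, \emph{Spectral convergence on degenerating surfaces}, Duke Math. J. \textbf{66} (1992), 469--501.

\bibitem[KS18]{KS18} J. Kaad and W. D. van Suijlekom, \emph{Riemannian submersions and factorization of Dirac operators}, J. Noncommut. Geom. \textbf{12} (2018), 1133--1159.

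\bibitem[KS20]{KS20} J. Kaad and W. D. van Suijlekom, \emph{Factorization of Dirac operators on almost-regular fibrations of spin$^c$ manifolds}, Doc. Math. \textbf{25} (2020), arXiv:1710.03182.

\bibitem[Kas88]{Kas88} G. G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem[KKMS73]{KKMS73} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics, vol. 339, Springer, 1973.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem[Yos97]{Yos97} K.-I. Yoshikawa, \emph{Degeneration of algebraic manifolds and the spectrum of Laplacian}, Nagoya Math. J. \textbf{146} (1997), 83--129.

\bibitem[Yos26]{Yos26} K.-I. Yoshikawa, \emph{On the behavior of analytic torsion for twisted canonical bundles under degenerations}, arXiv:2602.14797.

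\end{thebibliography}

\end{document}
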